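\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\var{\textnormal{var}}
\def\tr{\textnormal{tr}}
\def\diag{\textnormal{diag}}
\def\obs{\textnormal{obs}}
\def\lmax{\lambda_{\max}}
\def\cB{\mathcal{B}}
\def\cV{\mathcal{V}}
\def\tb{\overline{\tau}}
\def\tbh{\widehat{\overline{\tau}}}

\title{\bf Minimax Variance Estimation in Unbalanced Split-Plot Designs: Optimality among All Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For unbalanced split-plot designs, Mukerjee and Dasgupta introduced a class of conservative variance estimators that are unbiased under between-whole-plot additivity. They determined when the class is nonempty and left open its minimax member. This paper treats both existence and minimaxity among all variance estimators, quadratic or not, and for every unbiased point estimator. An estimator with the two properties exists if and only if no whole-plot contains more than half of the units. Otherwise, we find the smallest possible bias under additivity. The minimax bias is shown to be a Schur-convex function of the whole-plot sizes, which leads to sharp bounds and a direct construction. The minimax problem of Mukerjee and Dasgupta is then solved: whenever its minimum is attained, the value is determined by a single scalar equation, and it is attained, in particular, if the smallest whole-plot is at least $1/\sqrt2$ times the largest. A variational formula covers all other sizes. No general formula in radicals exists.
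\end{abstract}

\textbf{Keywords:} Bias; Finite population; Invariant mean; Majorization; Minimaxity; Treatment-effect additivity.

\section{Introduction}\label{sec:intro}

In a split-plot experiment, some factors are assigned to groups of units, called whole-plots, and the others to the units within each group. In social and biomedical applications the groups are typically counties, schools or clinics, and their sizes are not chosen by the experimenter. An education study may, for instance, involve four counties with 8, 8, 12 and 12 schools. In randomization-based inference from such an experiment, the sampling variance of an estimated treatment contrast cannot be estimated without bias. Following \citet{Neyman}, one asks instead for an estimator whose bias is never negative and vanishes when the treatment effects are additive.

\citet{ZDMD} gave such an estimator for balanced split-plot designs. For $W$ whole-plots of sizes $M_1\le\cdots\le M_W$, \citet{MD} proposed a class of estimators indexed by a matrix $B$. Their main theorem says that a suitable $B$ exists if and only if $M_W<M_1+\cdots+M_{W-1}$. The worst-case bias is proportional to the largest eigenvalue of $B$. They regarded its analytical minimization as apparently intractable, and searched within a special family of matrices. This leaves two questions. Can an estimator of some other form remove the restriction on the sizes, or reduce the bias? And what is the minimax estimator?

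Several papers bear on these questions. For blocked experiments, \citet{PM} gave an explicit estimator under the same restriction on the sizes. \citet{ZD} developed large-sample theory for unbalanced split-plot designs. For general designs, \citet{MDR} studied minimax bias within a class of quadratic estimators, and \citet{HMS} expressed the choice of a quadratic variance bound as a convex program. \citet{Bai} proved a minimax property among graph-Laplacian estimators for strata of equal size. The closest recent work is that of \citet{KR}, who characterize the conservative \emph{quadratic} estimators that are unbiased when there is no treatment effect. They also minimize an operator norm subject to unbiasedness when the group \emph{totals} of the effects are equal. With unequal group sizes, additivity does not imply equal totals, and the optimization problem is a different one.

In this paper we answer both questions. Section \ref{sec:reduction} shows that no variance estimator, of whatever form and for whatever unbiased point estimator, can evade the size restriction (apart from its boundary case) or improve on the best matrix $B$. Section \ref{sec:bounds} gives sharp bounds on the minimax bias for all sizes, and a construction that meets the upper bound. When the ratio of the sizes is bounded, it improves on the construction of \citet{MD} by a factor of order $W$. Section \ref{sec:minimax} solves their minimax problem and shows how explicit a general solution can be. Section \ref{sec:numerical} has numerical comparisons. All proofs are in the Appendix.

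\section{Treatment contrast and estimation of sampling variance}\label{sec:setup}

We use the notation of \citet{MD}, and refer to the arXiv version of that paper. The $N$ units are divided into $W\ge3$ whole-plots $\Omega_1,\ldots,\Omega_W$ of sizes $M_1\le\cdots\le M_W$, and $M=(M_1,\ldots,M_W)'$. A treatment combination is $z=z_1z_2\in Z=Z_1\times Z_2$, where $z_1$ refers to the whole-plot factors and $z_2$ to the sub-plot factors. A complete randomization gives $z_1$ to $r_1(z_1)\ge2$ whole-plots. Independent complete randomizations then give $z_2$ to $r_{w2}(z_2)\ge1$ units of each $\Omega_w$.

The potential outcomes $Y_i(z)$ are arbitrary real numbers, and form a table $Y$ with one row per unit. For known $g(z)$, not all zero and with sum zero, put
\[
\tau_i=\sum_{z\in Z}g(z)Y_i(z),\qquad \tb_w=\frac1{M_w}\sum_{i\in\Omega_w}\tau_i,\qquad \tb=\frac1N\sum_{i=1}^N\tau_i ,
\]
and write $\tau=(\tau_1,\ldots,\tau_N)'$ and $t=(\tb_1,\ldots,\tb_W)'$. The \emph{sharp null} holds if every row of $Y$ is constant. \emph{Strict additivity} holds if, for all $z,z^*$, the difference $Y_i(z)-Y_i(z^*)$ does not depend on $i$. \emph{Between-whole-plot additivity} holds if the mean of this difference over $\Omega_w$ does not depend on $w$. Each condition implies the next, and the last implies $\tb_1=\cdots=\tb_W$.

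By an \emph{estimator} we mean any real function of the assignment and the observed outcomes. There are finitely many assignments, so no regularity condition is needed. Fix any estimator $\tbh$ that is unbiased for $\tb$ for all $Y$, such as the Horvitz--Thompson estimator. The bias of a variance estimator $V$ is
\begin{equation}\label{eq:bias}
\Delta_V(Y)=E(V)-\var(\tbh)=E\big(V-\tbh^{\,2}\big)+\tb^{\,2}.
\end{equation}
Call $V$ \emph{conservative} if $\Delta_V(Y)\ge0$ for all $Y$. Let $\cV$ be the class of all conservative estimators that are unbiased under between-whole-plot additivity. The criterion of \citet{MD} is the worst-case bias
\[
R(V)=\sup\{\Delta_V(Y): t't=1\}.
\]

We next recall their estimators. Let $z_{1w}$ be the level combination assigned to $\Omega_w$, let $\overline Y_w^{\obs}(z_{1w}z_2)$ be the observed means in $\Omega_w$, and put $G_w=\sum_{z_2}g(z_{1w}z_2)\overline Y_w^{\obs}(z_{1w}z_2)$. For $w\ne w^*$, their Proposition 2 states that
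\[
H_{ww^*}=\frac{W(W-1)\,G_wG_{w^*}}{r_1(z_{1w})\{r_1(z_{1w^*})-\delta(z_{1w},z_{1w^*})\}}
\]
is unbiased for $\tb_w\tb_{w^*}$, where $\delta$ is the Kronecker delta. For a symmetric matrix $B=((b_{ww^*}))$ with $b_{ww}=M_w^2$, define
\begin{equation}\label{eq:VB}
V_B=\tbh^{\,2}-\frac1{N^2}\sum_{w\ne w^*}(M_wM_{w^*}-b_{ww^*})H_{ww^*}.
\end{equation}
By (\ref{eq:bias}), the bias of $V_B$ is $t'Bt/N^2$. When $\tbh$ is the Horvitz--Thompson estimator, (\ref{eq:VB}) is a rewriting of their estimator. They take $B$ positive semidefinite, with
\[
\text{(c1)}\ \ b_{ww}=M_w^2 \text{ for all } w,\qquad \text{(c2)}\ \ Be=0,\qquad \text{(c3)}\ \ \text{rank}(B)=W-1,
\]
where $e$ is the vector of ones. Conditions (c1) and (c2) already give $V_B\in\cV$ and $R(V_B)=\lmax(B)/N^2$. Condition (c3) only ensures that the bias is positive when the $\tb_w$ are not all equal.

For any nonnegative vector $m$ of order $W$, let $\cB(m)$ be the compact convex set of positive semidefinite matrices with diagonal $m_1^2,\ldots,m_W^2$ and zero row sums. When it is nonempty, put
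\[
\lambda^*(m)=\min_{B\in\cB(m)}\lmax(B).
\]
A member of $\cB(m)$ is the Gram matrix of vectors that have lengths $m_w$ and sum to zero. By the triangle inequality, this requires
\begin{equation}\label{eq:polygon}
2\max_w m_w\le m_1+\cdots+m_W .
\end{equation}
If equality holds and $m\neq0$, the vectors are collinear and $\cB(m)$ consists of one matrix, of rank one. The sufficiency of (\ref{eq:polygon}) is known from the study of correlation matrices \citep{DP,BP}, and also follows from Section \ref{sec:bounds}. We write $P=I-ee'/W$, and $B\preceq C$ if $C-B$ is positive semidefinite.

\section{Reduction of arbitrary variance estimators}\label{sec:reduction}

The first result does not use the split-plot structure. For $c\in\mathbb R^N$, let $Y+c$ be the table with entries $Y_i(z)+c_i$. It has the same treatment effects as $Y$. Call distinct units $i$ and $j$ \emph{linked} if there are $z,z^*$ with $g(z)g(z^*)\ne0$ such that, with probability one, $i$ and $j$ do not simultaneously receive $z$ and $z^*$, respectively.

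\begin{theorem}\label{thm:reduction}
Consider any assignment mechanism that does not depend on $Y$, and any unbiased $\tbh$. Let $V$ be conservative, and unbiased under the sharp null. Then:
\begin{itemize}
\item[(a)] There is a positive semidefinite matrix $A=((a_{ij}))$ of order $N$, with unit diagonal, such that for every $Y$,
\begin{equation}\label{eq:sandwich}
\inf_{c}\Delta_V(Y+c)\ \le\ \tau'A\tau/N^2\ \le\ \sup_{c}\Delta_V(Y+c).
\end{equation}
\item[(b)] This matrix has $a_{ij}=1$ whenever $i$ and $j$ are linked.
\item[(c)] No conservative estimator has a bias that is at most $\Delta_V(Y)$ for all $Y$ and smaller for some $Y$.
\end{itemize}
\end{theorem}

For quadratic estimators, the representation by a correlation matrix is due to \citet{KR}, and the links above correspond to their joint unobservability graph. Admissibility within the quadratic class is studied there and in \citet{HMS}. Theorem \ref{thm:reduction} removes the restriction to quadratic estimators. Its proof averages the bias over $c$ with an invariant mean, in the spirit of the Hunt--Stein theorem. The main point is that this average exists and is always a quadratic form.

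\begin{remark}
The bias itself need not be quadratic. Suppose there are two treatments and no sub-plot factor, and let $p_w$ and $q_w$ be the two mean potential outcomes in $\Omega_w$, so that $\tb_w=p_w-q_w$. The quantity
\[
\{\sin(p_1+q_2)-\sin(q_1+p_2)\}\{\sin(p_3+q_4)-\sin(q_3+p_4)\}
\]
is a sum of four products, each observed with positive probability. Its absolute value is at most $|\tb_1-\tb_2||\tb_3-\tb_4|$. If $B$ satisfies (c1)--(c3), then adding a small multiple of an unbiased estimator of this quantity to $V_B$ gives another member of $\cV$.
\end{remark}

We now return to split-plot designs. Let $\rho=\max(2M_W/N-1,\,0)$.

\begin{theorem}\label{thm:all}
The following hold for every unbiased $\tbh$.
\begin{itemize}
\item[(a)] If $V$ is conservative and $\Delta_V(Y)\le\kappa\,\tb^{\,2}$ under between-whole-plot additivity, then $\kappa\ge\rho^2$. Some conservative estimator has bias exactly $\rho^2\tb^{\,2}$ under this condition. In particular, $\cV$ is nonempty if and only if $M_W\le N/2$.
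\item[(b)] If $M_W\le N/2$, then
\[
\min_{V\in\cV}R(V)=\lambda^*(M)/N^2 ,
\]
and the minimum is attained by $V_B$ for any $B\in\cB(M)$ with $\lmax(B)=\lambda^*(M)$.
\item[(c)] Suppose the nonzero coefficients $g(z_1z_2)$ involve at least two values of $z_1$, as they do for the usual factorial effects. Then (a) and (b) remain true when strict additivity replaces between-whole-plot additivity, both in (a) and in the definition of $\cV$.
\end{itemize}
\end{theorem}

Thus the size restriction is a property of the design. It cannot be removed by changing the variance estimator or the unbiased point estimator. For factorial effects, it cannot be removed by asking only for unbiasedness under strict additivity either.

\begin{remark}\label{rem:general}
The conclusion of Theorem \ref{thm:all}(c) holds for every assignment mechanism in Theorem \ref{thm:reduction}, if the $\Omega_w$ are taken to be the connected components of the graph of links. The proof is the same, with $H_{ww^*}$ obtained by inverse probability weighting. The results below therefore also apply to cluster-randomized and finely stratified experiments with unequal sizes. In a completely randomized experiment with at least two units per treatment, every $M_w$ equals one. Neyman's estimator is then minimax among all conservative estimators that are unbiased under strict additivity. \citet{MDR} proved this within their class.
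\end{remark}

\section{Sharp bounds and construction}\label{sec:bounds}

By Theorem \ref{thm:all}, it remains to study $\lambda^*$. We do so for a general nonnegative vector $m\ne0$ satisfying (\ref{eq:polygon}), because Section \ref{sec:minimax} needs a vector other than $M$. Let $L=\max_w m_w$, and write
\[
\frac{m_1+\cdots+m_W}{L}=k+f,\qquad U(m)=\frac{k^2-f^2}{k(k-1)}\,L^2 ,
\]
where $k\ge2$ is an integer and $0\le f<1$.

\begin{theorem}\label{thm:bounds}
\begin{itemize}
\item[(a)] The function $\lambda^*$ is Schur-convex. That is, if $m$ is majorized by $\widetilde m$ and $\cB(\widetilde m)$ is nonempty, then $\cB(m)$ is nonempty and $\lambda^*(m)\le\lambda^*(\widetilde m)$.
\item[(b)] For every $m\ne0$ satisfying (\ref{eq:polygon}),
\begin{equation}\label{eq:bounds}
\frac{W}{W-1}L^2\ \le\ \lambda^*(m)\ \le\ U(m)\ \le\ \frac{k}{k-1}L^2\ \le\ 2L^2 .
\end{equation}
Moreover, $\lambda^*(m)=U(m)$ whenever the $k$ largest entries of $m$ are equal.
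\end{itemize}
\end{theorem}

Part (a) says that making the sizes more even never increases the minimax bias. Part (b) shows that the minimax bias always lies between $(M_W/N)^2$ and twice that value, and that $\lambda^*(M)/M_W^2\to1$ as $M_W/N\to0$. The upper bound is the best possible in terms of the total and the largest entry. Section \ref{sec:minimax} shows that the lower bound is often exact.

The proof is constructive. Arrange $m$ in nondecreasing order, and let $\epsilon_w$ be the $w$th unit vector. The following steps give $B\in\cB(m)$ with $\lmax(B)\le U(m)$.
\begin{itemize}
\item[] Step 1: Put $x=(0,\ldots,0,fL,L,\ldots,L)'$, with $k$ entries equal to $L$, and
\[
B=U(m)\,Q+f^2L^2vv' .
\]
Here $Q$ is the centering matrix on the last $k$ coordinates, bordered by zeros, and $v=\epsilon_{W-k}-k^{-1}\sum_{w>W-k}\epsilon_w$. If $f=0$, omit the entry $fL$ and the second term.
\item[] Step 2: If $x=m$, stop. Otherwise choose $i$ and $j$ with $x_i>m_i$ and $x_j<m_j$, and put
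\[
q=\frac{\min(x_i-m_i,\ m_j-x_j)}{x_i-x_j},\qquad u=\epsilon_i-\epsilon_j,\qquad \Pi=I-uu' .
\]
\item[] Step 3: Replace $x$ and $B$ by
\begin{equation}\label{eq:update}
\widetilde x=(1-q)x+q\Pi x,\qquad
\widetilde B=(1-q)B+q\,\Pi B\Pi-q(1-q)(x_i-x_j)^2uu' ,
\end{equation}
and return to Step 2.
\end{itemize}
The matrix $\Pi$ interchanges coordinates $i$ and $j$. The procedure stops after at most $W-1$ updates and involves no search.

\begin{remark}\label{rem:MD}
Let $\mu=(M_1,\ldots,M_{W-1})'$ and $D=\diag(\mu)$. For unequal sizes, \citet{MD} search over matrices whose leading submatrix is $D\{a_1yy'+a_2ee'+(1-a_1-a_2)I\}D$. Here $y$ has entries $\pm1$, the constants $a_1,a_2$ are nonnegative with $a_1+a_2<1$, and
\[
a_1\mu'\mu=\mu'\mu-M_W^2+a_1(\mu'y)^2+a_2\{(\mu'e)^2-\mu'\mu\}.
\]
Every such matrix has
\begin{equation}\label{eq:MDlower}
\lmax(B)\ge a_1\mu'\mu\ge M_1^2+\cdots+M_{W-1}^2-M_W^2 .
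\end{equation}
If $M_1/M_W$ is bounded away from zero, this is of order $WM_W^2$, whereas Steps 1--3 give at most $2M_W^2$.
\end{remark}

\section{Exact minimax estimators}\label{sec:minimax}

Assume $M_W\le N/2$. The idea is that, if $B\in\cB(M)$ has largest eigenvalue $\lambda$, then $\lambda P-B$ is also positive semidefinite with zero row sums. Its diagonal must therefore obey (\ref{eq:polygon}). Accordingly, define
\[
\phi(\xi)=\sum_{w=2}^W(\xi-M_w^2)^{1/2}-(\xi-M_1^2)^{1/2},\qquad \xi\ge M_W^2 .
\]
The difference $(\xi-M_2^2)^{1/2}-(\xi-M_1^2)^{1/2}$ is nondecreasing, so $\phi$ is strictly increasing and unbounded. Let $\xi_0=M_W^2$ if $\phi(M_W^2)\ge0$. Otherwise let $\xi_0$ be the unique root of $\phi$. Put
\[
\lambda_1=\frac{W}{W-1}\,\xi_0,\qquad d_w=(\xi_0-M_w^2)^{1/2},\qquad d=(d_1,\ldots,d_W)' .
\]
The largest entry of $d$ is $d_1$, and $d$ satisfies (\ref{eq:polygon}).

\begin{theorem}\label{thm:exact}
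\begin{itemize}
\item[(a)] We have $\lambda^*(M)\ge\lambda_1$, with equality if and only if $\lambda^*(d)\le\lambda_1$.
\item[(b)] The minimum of $\lmax(B)$ over positive semidefinite matrices satisfying (c1)--(c3) is attained if and only if $\lambda^*(d)<\lambda_1$. In that case it equals $\lambda_1$, and the minimizers are precisely the matrices
\begin{equation}\label{eq:Bopt}
B=\lambda_1P-C,\qquad C\in\cB(d),\quad \lmax(C)<\lambda_1 .
\end{equation}
Each of them gives an estimator $V_B$ that is minimax in $\cV$.
\item[(c)] Suppose that
\begin{equation}\label{eq:ratio}
\frac{M_1^2}{M_W^2}>\frac{W-2}{2(W-1)} ,
\end{equation}
as is the case when $M_1\ge M_W/\sqrt2$. Then the minimum in (b) is attained, and $C$ can be obtained by applying Steps 1--3 to $d$ (with $C=0$ if $d=0$). For each $W\ge4$, the constant in (\ref{eq:ratio}) cannot be lowered.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:wide}
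The exact solution extends well beyond (\ref{eq:ratio}). Suppose the sizes are not all equal and, for some integer $h\ge2$,
\[
M_1^2\ge M_W^2/h,\qquad \sum_{w=1}^W(M_W^2-M_w^2)^{1/2}\ge h\,(M_W^2-M_1^2)^{1/2}.
\]
Then $\xi_0=M_W^2$ and $U(d)\le d_1^2h/(h-1)\le M_W^2<\lambda_1$. Hence Steps 1--3 and (\ref{eq:Bopt}) again give a minimax estimator, and $\lambda^*(M)=WM_W^2/(W-1)$. If the sizes are drawn independently from any fixed nondegenerate distribution on a finite set of positive integers, this happens with probability tending to one as $W$ grows.
\end{remark}

\begin{example}\label{ex:school}
For $M=(8,8,12,12)'$ we get $\xi_0=144$ and $\lambda_1=192$. The only member of $\cB(d)$ is $80(\epsilon_1-\epsilon_2)(\epsilon_1-\epsilon_2)'$, and (\ref{eq:Bopt}) is the matrix that \citet{MD} found by search. Their estimator for this design is therefore minimax among all estimators. For $M=(8,12,12,12)'$ we get $\xi_0=154$, and the minimax matrix is $(616/3)P-10vv'$ with $v=(3,-1,-1,-1)'$. For their other configuration, $M=(6,6,14,14)'$, we get $\lambda_1=784/3$ and $\lambda^*(d)=320$. Here no matrix satisfying (c1)--(c3) is minimax.
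\end{example}

When the minimum in Theorem \ref{thm:exact}(b) is not attained, a minimax estimator still exists by Theorem \ref{thm:all}, but its matrix has rank below $W-1$. If $M_W<N/2$, then $\lambda^*(M)$ is still the infimum under (c1)--(c3), as one sees by mixing that matrix with any matrix satisfying these conditions. The next result covers this situation as well. Part (a) is an application of convex duality.

\begin{proposition}\label{prop:dual}
\begin{itemize}
\item[(a)] For $y\in\mathbb R^W$, let $\psi(y)$ be the sum of the positive zeros, counted with multiplicity, of the derivative of the polynomial $s\mapsto\prod_w(s-y_w)$. For all sizes with $M_W\le N/2$,
\[
\lambda^*(M)=\sup_{y:\ \psi(y)>0}\ \frac{\sum_w y_wM_w^2}{\psi(y)} .
\]
\item[(b)] If $a\ge2$ whole-plots have size $L$ and the other $c=W-a\ge1$ have size $\ell<L$, then
\[
\lambda^*(M)=\max\left\{\frac{WL^2}{W-1},\ \frac{a^2L^2-c^2\ell^2}{a(a-1)}\right\}.
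\]
\end{itemize}
\end{proposition}

One might hope for a formula like the one in (b) for all sizes. This is impossible, even under (\ref{eq:ratio}), so the equation $\phi(\xi)=0$ cannot be replaced by an expression in radicals.

\begin{proposition}\label{prop:galois}
For $M=(462,634,634,642,642,644,645,645)'$, the number $\lambda^*(M)$ is not expressible by radicals over the rationals.
\end{proposition}

\section{Numerical comparisons}\label{sec:numerical}

Table \ref{tab:compare} compares $\lambda^*(M)$ with the largest eigenvalue for the construction of \citet{MD} and for the matrix
\[
\frac{N^2}{N+\sum_w h_w}\sum_{w=1}^W h_w\Big(\epsilon_w-\frac MN\Big)\Big(\epsilon_w-\frac MN\Big)',\qquad h_w=\frac{M_w^2}{N-2M_w}.
\]
This matrix belongs to $\cB(M)$ and gives the bias of the unified small-block estimator of \citet{PM}. No simulation is needed. The last column follows from Proposition \ref{prop:dual}(b). The column for \citet{MD} uses Example \ref{ex:school} and (\ref{eq:MDlower}), and a dash means that (\ref{eq:MDlower}) is uninformative.

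\begin{table}[ht]
\centering\small
\caption{Values of $N^2R(V)$. The notation $8^4$ means four whole-plots of size 8.}\label{tab:compare}
\begin{tabular}{lrrr}\toprule
Sizes & Mukerjee--Dasgupta & Pashley--Miratrix & Minimax\\ \midrule
$8^2,\ 12^2$ & $192$ & $227.4$ & $192.0$\\
$8^4,\ 12^4$ & $\ge544$ & $174.5$ & $164.6$\\
$8^{20},\ 12^{20}$ & $\ge3872$ & $149.1$ & $147.7$\\
$6^2,\ 14^2$ & $>320$ & $347.3$ & $320.0$\\
$4^{10},\ 20^2$ & -- & $626.1$ & $436.4$\\ \bottomrule
\end{tabular}
\end{table}

The Pashley--Miratrix matrix is close to optimal in the third design, where every whole-plot is a small part of the population. In the last design it exceeds the minimax value by 43\%.

All these results concern bias. Like the estimators of \citet{MD}, $V_B$ is not guaranteed to be nonnegative, and we have not studied its variance. The lower bounds use unrestricted real outcomes and an unbiased point estimator. They do not cover outcomes known to be binary, or the H\'ajek estimator studied by \citet{ZD}.

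\section*{Appendix: Proofs of results}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
For an assignment $s\in Z^N$, let $Y[s]=(Y_1(s_1),\ldots,Y_N(s_N))$. By (\ref{eq:bias}),
\begin{equation}\label{eq:F}
N^2\Delta_V(Y)=\Big(\sum_i\tau_i\Big)^2+F(Y),\qquad F(Y)=\sum_sF_s(Y[s]),
\end{equation}
for some functions $F_s$, where $s$ runs over the assignments of positive probability. Under the sharp null, $F(Y)=0$.

\emph{A bound on the bias.} Identify $Z$ with a cyclic group. For $n\in Z^N$, let $Y^n$ be the table with entries $Y_i(z+n_i)$. Since $Y^n[s]=Y[s+n]$,
\[
\sum_nF(Y^n)=\sum_s\sum_nF_s(Y[s+n])=\sum_n\sum_sF_s(Y[n]).
\]
The last inner sum is the value of $F$ at the table whose $i$th row is constant and equal to $Y_i(n_i)$, so it is zero. Hence
\begin{equation}\label{eq:orbit}
\sum_nN^2\Delta_V(Y^n)=K(Y),\qquad\text{where } K(Y)=\sum_n\Big\{\sum_i\tau_i(Y^n)\Big\}^2 .
\end{equation}
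The quadratic form $K$ does not depend on $V$, and $K(Y+c)=K(Y)$ because the $g(z)$ sum to zero. All terms on the left of (\ref{eq:orbit}) are nonnegative, and one of them is $N^2\Delta_V(Y)$. Therefore
\begin{equation}\label{eq:bounded}
0\le N^2\Delta_V(Y+c)\le K(Y)\quad\text{for all }Y\text{ and }c .
\end{equation}

\emph{Averaging.} Abelian groups are amenable \citep[Chapter 1]{Greenleaf}. Thus there is a translation-invariant linear functional $\mathcal M$ on the space of all bounded real functions on $\mathbb R^N$ such that $\inf h\le\mathcal M(h)\le\sup h$. By (\ref{eq:bounded}), we may apply it in the variable $c$ and define
\[
\beta(Y)=\mathcal M\{N^2\Delta_V(Y+c)\},\qquad \overline F(Y)=\mathcal M\{F(Y+c)\}=\beta(Y)-\Big(\sum_i\tau_i\Big)^2 .
\]
Then $0\le\beta\le K$ and $\overline F(Y+c)=\overline F(Y)$.

Let $D_{iz}(u)$ be the difference operator corresponding to an increase of $Y_i(z)$ by $u$. Suppose that no assignment of positive probability reveals both $Y_i(z)$ and $Y_j(z^*)$. Then each term of $F$ is free of one of these two entries, so $D_{iz}(u)D_{jz^*}(v)F=0$. Evaluating this at $Y+c$ and applying $\mathcal M$ gives
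\begin{equation}\label{eq:rect}
D_{iz}(u)D_{jz^*}(v)\overline F=0\quad\text{for all }u,v .
\end{equation}

\emph{The average is quadratic.} Fix all rows but the $i$th. By (\ref{eq:rect}) with $j=i$, the function $D_{iz}(u)\overline F$ is unchanged when an entry $Y_i(z^*)$ with $z^*\ne z$ is altered. It is also unchanged when a constant is added to the whole row. Hence it does not depend on row $i$ at all. It follows that $\overline F$, as a function of row $i$, is a constant plus an additive function. The additive function is bounded on bounded sets, because $0\le\beta\le K$, and is therefore linear.

Thus $\overline F$ is affine in each row separately. So it is a polynomial in which no monomial has two factors from the same row. Then $\beta$ is a polynomial too. For each $Y$, the polynomial $u\mapsto\beta(uY)$ lies between $0$ and $u^2K(Y)$, so it is a multiple of $u^2$. Hence $\beta$ is a positive semidefinite quadratic form. The form $\overline F$ contains only products of entries from different rows, and so $\beta(Y)=\tau_i^2$ whenever $Y$ is zero outside row $i$.

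In particular, such a table with $\tau_i=0$ lies in the null space of $\beta$. Sums of these tables give all tables with $\tau=0$. Therefore $\beta(Y)=\tau'A\tau$ for a positive semidefinite $A$, and $a_{ii}=1$. Since a mean lies between the infimum and the supremum, (a) follows.

For (b), note that $\overline F=\sum_{i\ne j}(a_{ij}-1)\tau_i\tau_j$. For linked units, (\ref{eq:rect}) reads $2(a_{ij}-1)g(z)g(z^*)uv=0$, whence $a_{ij}=1$.

For (c), let $V^*$ satisfy $0\le\Delta_{V^*}\le\Delta_V$. Then $V^*$ is also unbiased under the sharp null, so (\ref{eq:orbit}) holds for both estimators with the same right side. This forces equality term by term, and in particular $\Delta_{V^*}(Y)=\Delta_V(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $V$ be as in (a); this includes $V\in\cV$, with $\kappa=0$. Then $V$ is unbiased under the sharp null, and Theorem \ref{thm:reduction} supplies a matrix $A$. For $v\in\mathbb R^N$, let $Y(v)$ be the table with entries $v_ig(z)/\sum_{z^*}g(z^*)^2$. It has $\tau=v$.

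Let $i\neq j$ lie in the same whole-plot, and take $v=\epsilon_i-\epsilon_j$. Every table $Y(v)+c$ satisfies between-whole-plot additivity and has $\tb=0$, so its bias is zero. By (\ref{eq:sandwich}), $v'Av=0$. In case (c), the same conclusion follows from Theorem \ref{thm:reduction}(b): units in one whole-plot cannot receive different values of $z_1$, and so are linked. In either case $A(\epsilon_i-\epsilon_j)=0$, so that $a_{ij}$ depends only on the whole-plots containing $i$ and $j$. Consequently
\[
\tau'A\tau=t'Bt,\qquad b_{ww^*}=M_wM_{w^*}a_{ij}\quad(i\in\Omega_w,\ j\in\Omega_{w^*}),
\]
where $B$ is positive semidefinite and satisfies (c1).

Next take $v$ to be the vector of ones. Every $Y(v)+c$ is strictly additive with $\tb=1$, so (\ref{eq:sandwich}) gives $e'Be\le\kappa N^2$. Now $B$ is the Gram matrix of vectors of lengths $M_w$, and $e'Be$ is the squared length of their sum. That length is at least $\max(2M_W-N,0)=\rho N$. Hence $\kappa\ge\rho^2$.

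If $M_W>N/2$, the bound is attained by $V_B$ with $B=bb'$ and $b=(M_1,\ldots,M_{W-1},-M_W)'$. If $M_W\le N/2$, it is attained by $V_B$ for any $B\in\cB(M)$. This set is nonempty by Theorem \ref{thm:bounds}, whose proof does not use the present theorem.

Finally, let $V\in\cV$. Then $e'Be=0$, so $B\in\cB(M)$. Choose $v$ constant within whole-plots, so that $t$ is a unit eigenvector of $B$ for $\lmax(B)$. The upper inequality in (\ref{eq:sandwich}) gives $R(V)\ge\lmax(B)/N^2\ge\lambda^*(M)/N^2$. Since $R(V_B)=\lmax(B)/N^2$ for every $B\in\cB(M)$, the bound is attained.
\end{proof}

The proof of Theorem \ref{thm:bounds} rests on two lemmas.

\begin{lemma}\label{lem:update}
Let $B\in\cB(x)$, $i\ne j$ and $0\le q\le1$, and define $\widetilde x$ and $\widetilde B$ by (\ref{eq:update}). Then $\widetilde B\in\cB(\widetilde x)$ and $\lmax(\widetilde B)\le\lmax(B)$.
\end{lemma}

\begin{proof}
Clearly $\widetilde Be=0$. The $i$th diagonal entry of $\widetilde B$ is
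\[
(1-q)x_i^2+qx_j^2-q(1-q)(x_i-x_j)^2=\widetilde x_i^{\,2}.
\]
The $j$th entry is similar, and the others are unchanged. Since $\widetilde B\preceq(1-q)B+q\Pi B\Pi$ and $\Pi$ is orthogonal, $\lmax(\widetilde B)\le\lmax(B)$.

To see that $\widetilde B$ is positive semidefinite, put $T=(1-q)I+q\Pi$. Expanding gives
\[
(1-q)B+q\Pi B\Pi-TBT=q(1-q)(I-\Pi)B(I-\Pi)=q(1-q)(u'Bu)\,uu' .
\]
As $u'Bu=x_i^2+x_j^2-2b_{ij}$, we obtain
\[
\widetilde B=TBT+2q(1-q)(x_ix_j-b_{ij})\,uu' .
\]
Both terms are positive semidefinite, because $b_{ij}\le x_ix_j$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $B\in\cB(m)$ and $S$ is a set of $a\ge2$ indices, then
\[
\lmax(B)\ge\frac{a\sum_{w\in S}m_w^2-\big(\sum_{w\notin S}m_w\big)^2}{a(a-1)} .
\]
\end{lemma}

\begin{proof}
Let $B_S$ be the principal submatrix on $S$. The trace of its compression to the orthogonal complement of $e$ is $\tr(B_S)-e'B_Se/a$, and this is at most $(a-1)\lmax(B)$. Write $B$ as the Gram matrix of vectors $v_w$ with sum zero. Then $e'B_Se=\|\sum_{w\notin S}v_w\|^2\le(\sum_{w\notin S}m_w)^2$, and the result follows.
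\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
If $m$ is majorized by $\widetilde m$, then $m$ is obtained from $\widetilde m$ by finitely many maps $x\mapsto(1-q)x+q\Pi x$, with $\Pi$ a transposition and $0\le q\le1$ \citep[Lemma 2.B.1]{MOA}. So (a) follows from Lemma \ref{lem:update}.

For (b), every $B\in\cB(m)$ satisfies $B\preceq\lmax(B)P$. Comparing diagonal entries gives the lower bound.

The matrix in Step 1 has zero row sums. Its last $k$ diagonal entries equal $U(m)(1-1/k)+f^2L^2/k^2=L^2$, so it belongs to $\cB(x)$. Since $Qv=0$, its other possible nonzero eigenvalue besides $U(m)$ is $f^2L^2(1+1/k)$. This is at most $U(m)$, because $f^2(k^2-1)\le k^2-f^2$.

The vectors $x$ and $m$ have the same total. Initially, $x_i>m_i$ implies $i\ge W-k$, and $x_j<m_j$ implies $j\le W-k$. Thus in Step 2 we have $j<i$, so that $x_j<m_j\le m_i<x_i$ and $0<q<1$. The update moves the amount $\min(x_i-m_i,m_j-x_j)$ from $x_i$ to $x_j$. It creates no new surplus or deficit, so the same argument applies at every pass. Each update makes at least one more coordinate agree with $m$, and the last makes two agree. Hence there are at most $W-1$ updates, and Lemma \ref{lem:update} gives $\lambda^*(m)\le U(m)$.

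If the $k$ largest entries equal $L$, the others total $fL$. Lemma \ref{lem:lower}, applied to these $k$ indices, gives $\lambda^*(m)\ge U(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
(a) Let $B\in\cB(M)$, $\lambda=\lmax(B)$ and $\xi=\lambda(W-1)/W$. The matrix $\lambda P-B$ is positive semidefinite, with zero row sums and diagonal entries $\xi-M_w^2$. Hence $\xi\ge M_W^2$, and $\phi(\xi)\ge0$ by (\ref{eq:polygon}). So $\xi\ge\xi_0$ and $\lambda\ge\lambda_1$. The map $B\mapsto\lambda_1P-B$ is a bijection from $\{B\in\cB(M):\lmax(B)\le\lambda_1\}$ onto $\{C\in\cB(d):\lmax(C)\le\lambda_1\}$. This gives the condition for equality.

(b) Under this bijection, $B$ has rank $W-1$ if and only if $\lmax(C)<\lambda_1$. In view of (a) and Theorem \ref{thm:all}(b), it remains only to show that any minimizer $B$ under (c1)--(c3) has $\lmax(B)=\lambda_1$. Take any $C\in\cB(d)$, and put
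\[
B_\eta=(1-\eta)B+\eta(\lambda_1P-C).
\]
This matrix satisfies (c1) and (c2). Since $B$ is positive definite on the orthogonal complement of $e$, so is $B_\eta$ for small $\eta>0$. Thus $B_\eta$ is positive semidefinite and satisfies (c3). Also $\lmax(B_\eta)\le(1-\eta)\lmax(B)+\eta\lambda_1$. The minimality of $B$ now gives $\lmax(B)\le\lambda_1$, and equality holds by (a).

(c) Condition (\ref{eq:ratio}) is equivalent to $2(M_W^2-M_1^2)<WM_W^2/(W-1)$, and the right side is at most $\lambda_1$. So it suffices to show that the matrix $C$ given by Steps 1--3 has $\lmax(C)\le2(M_W^2-M_1^2)$.

If $\xi_0=M_W^2$, this follows from (\ref{eq:bounds}), because $d_1^2=M_W^2-M_1^2$. If $\xi_0>M_W^2$, then $d_1=d_2+\cdots+d_W$. In that case $C$ has rank one, and
\[
\lmax(C)=\sum_wd_w^2=2d_1^2-2\sum_{2\le w<w^*}d_wd_{w^*}\le2(d_1^2-d_W^2)=2(M_W^2-M_1^2).
\]

For sharpness, let $W\ge4$, $M_1=M_2$ and $M_3=\cdots=M_W$. Then $M_W<N/2$, $\xi_0=M_W^2$ and $d=(d_1,d_1,0,\ldots,0)'$. So $\lambda^*(d)=2(M_W^2-M_1^2)$, which is less than $\lambda_1$ only if (\ref{eq:ratio}) holds.
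\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
(a) Let $\mathcal K$ be the compact convex set of diagonals of matrices $B$ with $0\preceq B\preceq P$. For $\lambda>0$, we have $\lambda^*(M)\le\lambda$ if and only if $(M_1^2,\ldots,M_W^2)\in\lambda\mathcal K$.

The support function of $\mathcal K$ at $y$ is the maximum of $\tr\{\diag(y)B\}$ over these matrices. This is the sum of the positive eigenvalues of the compression of $\diag(y)$ to the orthogonal complement of $e$. By Cramer's rule, the compression has characteristic polynomial
\[
\frac1W\prod_w(s-y_w)\sum_w\frac1{s-y_w},
\]
so the support function is $\psi(y)$. Thus $\lambda^*(M)\le\lambda$ if and only if $\sum_wy_wM_w^2\le\lambda\psi(y)$ for all $y$. Since $\cB(M)$ is nonempty, this holds for some $\lambda$. The inequalities with $\psi(y)=0$ therefore hold for every $\lambda$, and (a) follows.

(b) Both terms in the maximum are lower bounds, by (\ref{eq:bounds}) and Lemma \ref{lem:lower}. Call the second term $\alpha$, and put $\ell_0^2=aL^2/\{c(W-1)\}$. Then $\alpha\ge WL^2/(W-1)$ if and only if $\ell\le\ell_0$, with equality at $\ell=\ell_0$. Let $Q_1$ and $Q_2$ be the centering matrices on the large and the small whole-plots. Let $v$ have entries $-c/a$ on the former and $1$ on the latter.

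If $\ell\le\ell_0$, then $\alpha Q_1+\ell^2vv'\in\cB(M)$. Its nonzero eigenvalues are $\alpha$ and $\ell^2cW/a\le WL^2/(W-1)\le\alpha$.

If $\ell>\ell_0$, then $c\ge2$, since $c=1$ gives $\ell_0=L$. Take the preceding matrix for $\ell_0$, and add $(\ell^2-\ell_0^2)\{c/(c-1)\}Q_2$. The sum lies in $\cB(M)$. Its additional eigenvalue is at most $(L^2-\ell_0^2)c/(c-1)=WL^2/(W-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:galois}]
Condition (\ref{eq:ratio}) holds, so $\lambda^*(M)=8\xi_0/7$. Also
\[
\phi(645^2)=\sqrt{1289}+2\sqrt{3861}+2\sqrt{14069}-\sqrt{202581}<400-450 .
\]
Hence $\phi(\xi_0)=0$, that is, $d_1-d_6=2(r_1+r_2+r_3)$ with $(r_1,r_2,r_3)=(d_2,d_4,d_7)$. Put
\[
s=(d_1-d_6)^2/4,\qquad y=(d_1+d_6)^2/4,\qquad \theta=d_1^2-d_6^2=201292 .
\]
Then $s=(r_1+r_2+r_3)^2$, $sy=\theta^2/16$ and $s+y=\xi_0-314090$. Consequently $r_j^2=s+\gamma_j$, where
\[
\gamma_j=y-\beta_j,\qquad(\beta_1,\beta_2,\beta_3)=(87866,\ 98074,\ 101935).
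\]
If $\lambda^*(M)$ were expressible by radicals, so would be $y$. We show that $y$ is a root of an irreducible quintic with Galois group $S_5$.

Let $p_j$, $\pi_j$ and $\sigma_j$ denote the elementary symmetric functions of the $r_j^2$, the $\gamma_j$ and the $\beta_j$, respectively. From $s=(r_1+r_2+r_3)^2$, we get $\{(s-p_1)^2-4p_2\}^2=64p_3s$. With $\omega=\pi_1^2-4\pi_2$,
\[
(s-p_1)^2-4p_2=\omega-4\pi_1s-8s^2,\qquad p_3=s^3+\pi_1s^2+\pi_2s+\pi_3 .
\]
The terms in $s^2$, $s^3$ and $s^4$ cancel, leaving $\omega^2=8s(\pi_1\omega+8\pi_3)=-8s\prod_j(\pi_1-2\gamma_j)$. Multiplying by $y$ shows that $y$ is a root of the integer polynomial
\[
\chi(X)=X(3X^2-2\sigma_1X+4\sigma_2-\sigma_1^2)^2+\frac{\theta^2}{2}\prod_{j=1}^3(X-\sigma_1+2\beta_j).
\]

Modulo $49$, the $\beta_j$ are $9,25,15$, so $49$ divides $\sigma_1$ and $\sigma_2$. Moreover $\theta=49\cdot4108$, and $7$ does not divide $4108$. Thus the leading coefficient of $\chi$ is prime to $7$, those of $X^4$ and $X^3$ are divisible by $7^2$, and those of $X^2$ and $X$ are divisible by $7^4$. The constant term is divisible by $7^4$ but not by $7^5$. The $7$-adic Newton polygon is therefore one segment, and every root has valuation $4/5$. Hence $\chi$ is irreducible over the rationals, and its Galois group contains a $5$-cycle.

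Modulo $5$, the $\beta_j$ are $1,4,0$, so that $\sigma_1\equiv0$ and $\sigma_2\equiv4$. Also $\theta^2/2\equiv2$. Thus
\[
\chi(X)\equiv X\{(3X^2+1)^2+2(X^2+1)\}\equiv-X(X-1)(X+1)(X^2-2)\pmod5 .
\]
The factors are distinct, and $X^2-2$ is irreducible modulo $5$. By Dedekind's theorem, the Galois group contains a transposition. It is therefore $S_5$, which is not solvable.
\end{proof}

\end{document}
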